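\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\as}{{\rm d}\PP\times{\rm d}t\text{-a.e.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Optimal integrability for existence and uniqueness of unbounded solutions of scalar BSDEs with sub-quadratic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

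\begin{document}
\maketitle

\begin{abstract}
We consider scalar backward stochastic differential equations (BSDEs) whose generator grows like $|z|^\alpha$, $\alpha\in(1,2)$. Fan and Hu proved existence for $\exp(\mu L^{2/\alpha^*})$-integrable data when $\mu$ exceeds an explicit constant $\mu_0$. We first show that a solution exists as soon as the data are $L^{2(2-\alpha)/\alpha}\exp(\mu_0L^{2/\alpha^*})$-integrable, and that no weight of smaller order is sufficient. In particular, existence fails in general for $\mu=\mu_0$. Next, for generators that are convex or concave in an extended sense, we obtain uniqueness and comparison under this same condition, in place of sub-exponential moments of all orders. Finally, we treat locally Lipschitz generators with no convexity. Here $\exp(h(L))$-integrability guarantees uniqueness if and only if $\int^\infty h(x)x^{-\alpha/(2-\alpha)}{\rm d}x=\infty$. As a consequence, a BSDE with a deterministic $C^1$ generator can have infinitely many solutions with exponential moments of all orders.

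\medskip
\noindent{\it Keywords:} Backward stochastic differential equation; Sub-quadratic growth; Optimal integrability; Comparison theorem; Non-convex generator; Non-uniqueness.

\noindent{\it MSC:} 60H10.
\end{abstract}

\section{Notations and introduction}

Throughout, $T>0$ is a finite horizon, $B$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, and $(\F_t)_{t\in[0,T]}$ is its augmented filtration. We write $\R_+:=[0,\infty)$ and $\sgn(x):=\one_{x>0}-\one_{x\le0}$. The letter $C$ denotes a positive constant that may change from line to line, and $A\asymp A'$ means $A/C\le A'\le CA$. We fix $\alpha\in(1,2)$ and put
\[
p:=\alpha^*=\frac{\alpha}{\alpha-1},\qquad b:=\frac p2-1,\qquad \rho:=\frac1b=\frac{2(\alpha-1)}{2-\alpha}.
\]
Thus $2/p<2(\alpha-1)<\rho$ and $1+\rho=\alpha/(2-\alpha)$. Three vector spaces will be used:
\begin{itemize}
\item $\LL$ consists of the random variables $X$ with $\E[\exp(\eps|X|^{2/p})]<\infty$ for \emph{some} $\eps>0$;
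\item $\Ss$ consists of the continuous adapted processes $Y$ on $[0,T]$ with $\sup_{t\in[t_0,T]}|Y_t|\in\LL$ for every $t_0\in(0,T]$;
\item $\M^2$ consists of the progressively measurable $\R^d$-valued $Z$ with $\E\int_0^T|Z_t|^2\dd t<\infty$.
\end{itemize}

The equation under study, denoted by BSDE$(\xi,g)$, is
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s-\int_t^TZ_s\cdot{\rm d}B_s,\qquad t\in[0,T].
\end{equation}
The terminal condition $\xi$ is real and $\F_T$-measurable. The generator $g$ is real, progressively measurable, and always continuous in $(y,z)\in\R\times\R^d$. A solution is a progressively measurable pair $(Y,Z)$ satisfying \eqref{bsde} such that, almost surely, $Y$ is continuous and $|Z|^2+|g(\cdot,Y,Z)|$ is integrable on $[0,T]$. Our growth condition is
\begin{equation}\label{growth}
\sgn(y)\,g(t,y,z)\le f_t+\beta|y|+\gamma|z|^\alpha ,
\end{equation}
where $\beta\ge0$, $\gamma>0$, and $f\ge0$ is progressively measurable. The size of the data is measured by
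\[
\eta:=|\xi|+\int_0^Tf_t\dd t .
\]

We begin with what is known when the exponent in \eqref{growth} lies outside $(1,2)$. For linear growth, the theory of Pardoux and Peng \cite{PP} has been extended to $L\exp(\mu\sqrt{2\ln(1+L)})$-integrable data with $\mu\ge\gamma\sqrt T$, see \cite{HT,FH19}. For sub-linear growth, integrable data are enough \cite{BDHPS}. Super-quadratic equations are ill-posed in general \cite{DHB}.

For quadratic growth, Kobylanski \cite{Ko} treated bounded data, and uniqueness then holds under a local Lipschitz condition in $z$. Briand and Hu \cite{BH06} obtained existence under an exponential moment. Uniqueness of unbounded solutions is known for convex generators \cite{BH08,DHR11,DHR15}, for certain perturbations of them \cite{FHT20,WZF,FHT26}, and for terminal conditions depending regularly on a forward diffusion \cite{BR}.

The sub-quadratic case was studied by Fan and Hu \cite{FH}, whose paper is the closest to this one. They proved existence when $\E[\exp(\mu\eta^{2/\alpha^*})]<\infty$ for some $\mu>\mu_0$, where\footnote{This is the constant in (3.2) of the arXiv version of \cite{FH}, as it results from the differential equation (2.12) there. In formula (2.17) of that version, the factor $4\alpha\beta$ should read $4(\alpha-1)\beta$.}
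\begin{equation}\label{mu0}
\mu_0:=\frac{\alpha^2\gamma^{2/\alpha}}{2(\alpha-1)^{2/\alpha^*}}\left(\int_0^Te^{\rho\beta s}\dd s\right)^{\frac{2-\alpha}{\alpha}}.
\end{equation}
Whether this condition is the weakest possible was left open in \cite[Remark 3.2]{FH}. Their uniqueness theorem requires the moment for \emph{every} $\mu>0$, together with an extended convexity or concavity of $g$. These results were placed in a general framework in \cite{FHT23}, and extended to time-dependent coefficients in \cite{GWF} and to unbounded random coefficients in \cite{JF}. To our knowledge, for constant $\beta$ and $\gamma$, no later work has improved on $\mu>\mu_0$ or removed either requirement for uniqueness.

We keep $\beta$ and $\gamma$ constant and settle these three points. Define
\begin{equation}\label{psi}
\psi(x):=x^{\frac{2(2-\alpha)}{\alpha}}\exp\big(\mu_0\,x^{2/\alpha^*}\big),\qquad x\ge0 .
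\end{equation}
First, a solution exists if $\E[\psi(\eta)]<\infty$, and this becomes false when $\psi$ is replaced with any function that is $o(\psi)$ at infinity (Theorems \ref{thm:ex} and \ref{thm:opt}). Hence both the constant and the power in \eqref{psi} are exact. Second, under the extended convexity of \cite{FH}, this solution is unique in $\Ss$, with no further condition on $\xi$ (Theorem \ref{thm:un}). Third, for generators that are monotone in $y$ and locally Lipschitz in $z$, it is unique in $\Ss$ provided that
\[
\int_1^\infty\frac{-\ln\PP(\eta>x)}{x^{1+\rho}}\dd x=\infty
\]
(Theorem \ref{thm:un2}). This integral test is sharp already for $g(z)=z|z|^{\alpha-1}$ (Theorem \ref{thm:non}). In particular, convexity cannot be replaced with the local Lipschitz condition in the uniqueness theorems of \cite{FH} and \cite{BH08}.

Section 2 explains the method and constructs the function on which the estimates rest. Section 3 deals with existence and its optimality, and Section 4 with the convex case. Section 5 gives the comparison theorem without convexity, and Section 6 the counterexample that matches it.

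\section{The whole idea}

Multiplying $Y_t$ by $e^{\beta t}$ removes the term $\beta|y|$ from \eqref{growth} and changes $\gamma$ into $\gamma_t$, where
\begin{equation}\label{clock}
\gamma_t:=\gamma e^{-(\alpha-1)\beta t},\qquad
\Theta_t:=\int_0^t(\alpha\gamma_s)^{\frac2{2-\alpha}}\dd s,\qquad
c_t:=\frac{(\alpha\gamma_t)^{1-p}}{p}=\frac{(\Theta_t')^{-b}}{p}.
\end{equation}
Note that $c_t\ge c_0>0$ and $\mu_0=\frac12(pe^{\beta T}\Theta_T^b)^{2/p}$. By Young's inequality,
\begin{equation}\label{fenchel}
\gamma_t|z|^\alpha\ge q\cdot z-c_t|q|^p,\qquad\text{with equality for } q=\alpha\gamma_t|z|^{\alpha-2}z
\end{equation}
(read $q=0$ if $z=0$). So the largest possible solution is the value of a control problem, in which one gives $B$ a drift $q$ at the cost $\int c_s|q_s|^p{\rm d}s$. This dual point of view was used for quadratic BSDEs by Delbaen, Hu and Richou \cite{DHR11}.

In \cite{FH}, the a priori estimate comes from an explicit test function that solves a differential inequality. To lose nothing, we look instead for the exact cost of producing a given density $L$, in the self-similar form $\Theta_t^{-b}w(\ln L_t)$. It\^o's formula then leads to
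\begin{equation}\label{ode}
w''+w'=(pw)^{1-2/p}.
\end{equation}
The right-hand side is not Lipschitz at $0$, and the solution we need is the one that leaves $0$ at the origin.

\begin{lem}\label{lem:w}
Equation \eqref{ode} has a convex nondecreasing solution $w\in C^2(\R)$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. If $u:=(pw)^{2/p}$, then $u$ and $\sqrt u$ are Lipschitz on $\R$, and as $\ell\to\infty$,
\begin{equation}\label{asym}
u'(\ell)\to2,\qquad u(\ell)+2b\ln u(\ell)=2\ell+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa:=1-2/p$. On nonnegative, locally bounded, measurable functions on $\R_+$, consider the order-preserving map
\[
\mathcal Tv(\ell):=\int_0^\ell(1-e^{r-\ell})(pv(r))^\kappa\dd r .
\]
Choose $A>0$ such that $\bar w(\ell):=A\ell^p$ solves $\bar w''=(p\bar w)^\kappa$, and put $\underline w(\ell):=e^{-p\ell/2}\bar w(\ell)$. From $xe^{-x}\le1-e^{-x}\le x$ we get $\mathcal T\bar w\le\bar w$ and $\mathcal T\underline w\ge e^{-\ell}e^{-b\ell}\bar w=\underline w$. Hence $\mathcal T^n\bar w$ decreases to a fixed point $w\ge\underline w$. Extended by $0$, it is a $C^2$ solution of \eqref{ode} on $\R$. Since $w'(\ell)=\int_0^\ell e^{r-\ell}(pw(r))^\kappa{\rm d}r$, the function $w$ is nondecreasing, and therefore $w'\le(pw)^\kappa$. It follows that $0\le w''\le(pw)^\kappa$. Multiplying by $w'$ and integrating gives $w'\le Cw^{1-1/p}$, so $\sqrt u$ is Lipschitz.

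On $(0,\infty)$ we have $(pw)^\kappa=u^b$ and $w'=\frac12u^bu'$. Thus $0\le u'\le2$, and \eqref{ode} reads
\[
u''+u'+b(u')^2/u=2 .
\]
The nonnegative function $v:=2-u'$ satisfies $v'+v\le4b/u$, and $u\to\infty$ by the convexity of $w$. Hence $v\to0$, so that $u(\ell)\sim2\ell$, and then $v(\ell)=O(1/\ell)$. Consequently
\[
u''+u'+2b\,u'/u=2+b\,vu'/u=2+O(\ell^{-2}),
\]
and an integration gives \eqref{asym}.
\end{proof}

Our test function is a Legendre transform of the cost. For $x\ge0$, set
\begin{equation}\label{phi}
\varphi(\vartheta,x):=\sup_{\ell\in\R}\,e^\ell\big(x-\vartheta^{-b}w(\ell)\big)\quad(\vartheta>0),\qquad\varphi(0,x):=x .
\end{equation}
The next proposition collects what we need about $w$ and $\varphi$.

\begin{pro}\label{pro:phi}
{\rm(i)} The function $\varphi$ is nondecreasing in each variable and continuous on $(0,\infty)\times\R_+$. It satisfies $\varphi(\vartheta,0)=0$, $\varphi(\vartheta,x)\ge x$ and
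\begin{equation}\label{param}
\varphi\big(\vartheta,\vartheta^{-b}(w+w')(\ell)\big)=\vartheta^{-b}e^\ell w'(\ell),\qquad\vartheta>0,\ \ell\in\R .
\end{equation}
{\rm(ii)} For each fixed $\vartheta>0$,
\[
\varphi(\vartheta,x)\asymp x^{\frac{2(2-\alpha)}\alpha}\exp\Big(\tfrac12(p\vartheta^bx)^{2/p}\Big),\qquad x\ge1 .
\]
In particular, $\varphi(\Theta_T,e^{\beta T}x)\asymp\psi(x)$ for $x\ge1$.

\noindent{\rm(iii)} For $t\in[0,T]$, $\vartheta>0$, $\ell\in\R$ and $q\in\R^d$,
\begin{equation}\label{young}
\tfrac12|q|^2\vartheta^{-b}(w'+w'')(\ell)-b\,\Theta_t'\,\vartheta^{-b-1}w(\ell)\le c_t|q|^p ,
\end{equation}
with equality if $|q|^2=\Theta'_t\,u(\ell)/\vartheta$.
\end{pro}

\begin{proof}
The derivative in $\ell$ of the expression in \eqref{phi} is $e^\ell(x-\vartheta^{-b}(w+w')(\ell))$, and $w+w'$ is an increasing homeomorphism of $\R_+$. This gives \eqref{param} and the continuity. The rest of (i) is read from \eqref{phi}, taking $\ell=0$ for the lower bound.

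If $\vartheta^bx=(w+w')(\ell)$ and $x\to\infty$, then
\[
(p\vartheta^bx)^{2/p}=u\big(1+pu'/(2u)\big)^{2/p}=u+O(1),
\]
while $e^\ell w'(\ell)\asymp u^{2b}e^{u/2}$ by \eqref{asym}. As $4b/p=2(2-\alpha)/\alpha$, this proves (ii).

With $X:=|q|^2/\Theta_t'$ and $X':=u(\ell)/\vartheta$, inequality \eqref{young} becomes $(b+1)X(X')^b\le X^{b+1}+b(X')^{b+1}$. This is Young's inequality, and it is an equality for $X=X'$.
\end{proof}

Inequality \eqref{young} will give the a priori estimate, and its equality case will give the counterexample to existence. We shall prove the estimate for every process that has a sub-exponential moment of some order, however small. This class is a vector space, which is why the $\theta$-technique of \cite{BH08} will no longer require moments of all orders.

Without convexity, the difference of two solutions is a local martingale after a change of measure that is only defined locally, and uniqueness depends on whether this change of measure explodes. While $|Y|$ stays below $n$, the process $|Z|$ can be of size $n^{1/(2-\alpha)}$, and relative entropy is then produced at the rate $n^\rho$. Reaching the level $n$ requires an entropy of about $-\ln\PP(\eta>n)$. Our integral test says that these steps take an infinite total time. Sections 5 and 6 turn this heuristic into proofs.

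\section{Existence of the solution and optimality of the integrability}

We work under the following assumption, which is (H1'') of \cite{FH}.
\begin{itemize}
\item[(H1)] There are a nondecreasing function $\chi:\R_+\to\R_+$ and a constant $\bar\gamma$ such that $\as$, for all $(y,z)$, \eqref{growth} holds and $|g(t,y,z)|\le f_t+\chi(|y|)+\bar\gamma|z|^2$.
\end{itemize}

\begin{thm}\label{thm:ex}
Let $g$ satisfy {\rm(H1)} and let $\E[\psi(\eta)]<\infty$. Then BSDE$(\xi,g)$ has a solution $(Y,Z)$ with $Y\in\Ss$. Every such solution satisfies
\begin{equation}\label{main}
\varphi\big(a+\Theta_t,e^{\beta t}|Y_t|\big)\le\E\big[\varphi(a+\Theta_T,e^{\beta T}\eta)\,\big|\,\F_t\big],\qquad t\in[0,T],
\end{equation}
for $a=0$, and for each $a>0$ such that $\varphi(a+\Theta_T,e^{\beta T}\eta)$ is integrable. Moreover, $Y$ is of class {\rm(D)}, and $Z\one_{[t_0,T]}\in\M^2$ for all $t_0>0$.
\end{thm}

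\begin{thm}\label{thm:opt}
Let $g(y,z):=\beta|y|+\gamma|z|^\alpha$. Let $\Psi:\R_+\to\R_+$ be measurable and locally bounded, with $\Psi(x)/\psi(x)\to0$ as $x\to\infty$. Then there is $\xi\ge0$ with $\E[\Psi(\xi)]<\infty$ such that BSDE$(\xi,g)$ has no solution for which $Y^-$ is of class {\rm(D)} on every interval $[t_0,T]$, $t_0>0$. In particular, it has no solution with $Y\in\Ss$, and none with $Y$ of class {\rm(D)}.
\end{thm}

\begin{rmk}
Suppose, as in \cite[Theorem 3.1]{FH}, that $\E[\exp(\mu\eta^{2/p})]<\infty$ for some $\mu>\mu_0$. Then \eqref{main} holds for small $a>0$, and the proof below gives $\sup_{[0,T]}|Y|\in\LL$ and $Z\in\M^2$. On the other hand, Theorem \ref{thm:opt} applies to $\Psi(x)=\exp(\mu_0x^{2/p})$. So the critical value $\mu=\mu_0$ is not admissible, in contrast with the linear case \cite{FH19}. The polynomial factor in $\psi$ disappears as $\alpha\to2$.
\end{rmk}

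We first establish the a priori estimate. Call a nonnegative continuous adapted process $U$ a \emph{subsolution} on an interval if, on that interval,
\[
{\rm d}U_s=-\gamma_s|V_s|^\alpha\dd s+V_s\cdot{\rm d}B_s+{\rm d}A_s ,
\]
where $V$ is progressively measurable with $\int|V_s|^2{\rm d}s<\infty$ a.s., and $A$ is continuous, adapted and nondecreasing. Tanaka's formula gives the following two facts.
\begin{itemize}
\item[(S1)] Let ${\rm d}P_s=-G_s{\rm d}s+R_s\cdot{\rm d}B_s$ on $[t_0,T]$, and let $F\ge0$ have integrable paths. If $\one_{P>0}G\le F+\beta|P|+\gamma|R|^\alpha$, then $e^{\beta s}P_s^++\int_{t_0}^se^{\beta r}F_r{\rm d}r$ is a subsolution. The same is true with $\sgn(P)$ and $|P|$ in place of $\one_{P>0}$ and $P^+$.
\item[(S2)] If $U$ is a subsolution and $x\ge0$, then so is $(U-x)^+$.
\end{itemize}

\begin{pro}\label{pro:est}
Let $U$ be a subsolution on $[t,r]\subset[0,T]$ with $U^*:=\sup_{[t,r]}U\in\LL$. Then, for every $\vartheta>0$,
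\begin{equation}\label{est}
\varphi(\vartheta,U_t)\le\E\big[\varphi(\vartheta+\Theta_r-\Theta_t,U_r)\,\big|\,\F_t\big].
\end{equation}
\end{pro}

\begin{proof}
Choose $\eps>0$ such that $G:=U^*\exp(\eps(U^*)^{2/p})$ is integrable. Distinguishing whether or not $\eps(U^*)^{2/p}\le\ln^+y$, we see that
\begin{equation}\label{split}
y\,U^*\le\eps^{-p/2}\,y(\ln^+y)^{p/2}+G,\qquad y>0 .
\end{equation}
The same $\eps$ serves for every subinterval of $[t,r]$. By the tower property, it is therefore enough to prove \eqref{est} when $r-t\le\delta$, for some $\delta>0$ depending only on $(\eps,\alpha,\gamma)$.

\emph{Step 1: the change of measure.} On $[t,r]$, define
\[
q_s:=\alpha\gamma_s|V_s|^{\alpha-2}V_s,\qquad
L_s:=\exp\Big(\int_t^sq\cdot{\rm d}B-\frac12\int_t^s|q_v|^2{\rm d}v\Big),\qquad
W_s:=B_s-\int_t^sq_v\dd v .
\]
By \eqref{fenchel}, ${\rm d}U_s\ge c_s|q_s|^p{\rm d}s+V_s\cdot{\rm d}W_s$. Let $\tau_n:=\inf\{s\ge t:\int_t^s|V_v|^2{\rm d}v\ge n\}\wedge r$. The integrals of $|q|^2$ and $|q|^p$ over $[t,\tau_n]$ are bounded. So $\Q_n:=L_{\tau_n}\cdot\PP$ is a probability, and by Girsanov's theorem
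\begin{equation}\label{dual}
U_t+\E^{\Q_n}\Big[\int_t^{\tau_n}c_s|q_s|^p\dd s\,\Big|\,\F_t\Big]\le\E^{\Q_n}[U_{\tau_n}|\F_t].
\end{equation}
Put $I_n:=\E^{\Q_n}\int_t^{\tau_n}|q_s|^p{\rm d}s<\infty$. Since ${\rm d}\ln L_s=q_s\cdot{\rm d}W_s+\frac12|q_s|^2{\rm d}s$, the BDG and H\"older inequalities give
\begin{equation}\label{logL}
\E^{\Q_n}\Big[\sup_{[t,\tau_n]}|\ln L|^{p/2}\Big]\le C_p(1+\delta^bI_n),
\end{equation}
with $C_p$ depending only on $p$. Combining \eqref{split}, \eqref{dual} and \eqref{logL} yields
\[
c_0I_n\le C_p\,\eps^{-p/2}(1+\delta^bI_n)+\E[G].
\]
Define $\delta$ by $C_p\eps^{-p/2}\delta^b=c_0/2$. Then $\sup_nI_n<\infty$, and \eqref{logL} shows that $(L_{\tau_n})_n$ is uniformly integrable under $\PP$. Hence $\Q:=L_r\cdot\PP$ is a probability, equal to $\Q_n$ on $\F_{\tau_n}$. By monotone convergence, $\int_t^r|q_s|^p{\rm d}s$ and $\sup_{[t,r]}|\ln L|^{p/2}$ are $\Q$-integrable. So is $U^*$, by \eqref{split} with $y=L_r$. We may thus pass to the limit in \eqref{dual}:
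\begin{equation}\label{dual2}
U_t\le\E^\Q\Big[U_r-\int_t^rc_s|q_s|^p\dd s\,\Big|\,\F_t\Big].
\end{equation}

\emph{Step 2: the cost of the change of measure.} Fix $\ell\in\R$, and set
\[
S_s:=\ell+\ln L_s,\qquad\vartheta_s:=\vartheta+\Theta_s-\Theta_t,\qquad H_s:=\vartheta_s^{-b}w(S_s)\ge0 .
\]
By It\^o's formula and \eqref{young}, the drift of $H$ under $\Q$ is at most $c_s|q_s|^p$. Localization and Fatou's lemma give $\E^\Q[H_r|\F_t]\le H_t+\E^\Q[\int_t^rc_s|q_s|^p{\rm d}s|\F_t]$. Together with \eqref{dual2}, this implies
\[
e^\ell\big(U_t-\vartheta^{-b}w(\ell)\big)\le e^\ell\,\E^\Q[U_r-H_r|\F_t]=\E\big[e^{S_r}(U_r-H_r)\big|\F_t\big]\le\E[\varphi(\vartheta_r,U_r)|\F_t].
\]
Taking the supremum over rational $\ell$ proves \eqref{est}.
\end{proof}

We also need the usual energy estimate. Let $(Y,Z)$ solve a BSDE whose generator satisfies \eqref{growth}, and let $\sigma\le\tau\le T$ be stopping times. It\^o's formula for $Y^2$ gives
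\begin{equation}\label{ito}
\int_\sigma^\tau|Z_s|^2{\rm d}s\le Y_\tau^2+2\int_\sigma^\tau|Y_s|\big(f_s+\beta|Y_s|+\gamma|Z_s|^\alpha\big){\rm d}s-2\int_\sigma^\tau Y_sZ_s\cdot{\rm d}B_s .
\end{equation}
Since $2\gamma|y||z|^\alpha\le\frac12|z|^2+C|y|^{2/(2-\alpha)}$, we obtain by localization
\begin{equation}\label{energy}
\E\Big[\int_\sigma^\tau|Z_s|^2{\rm d}s\,\Big|\,\F_\sigma\Big]\le C\,\E\Big[1+\sup_{[\sigma,\tau]}|Y|^{\frac2{2-\alpha}}+\Big(\int_\sigma^\tau f_s\dd s\Big)^2\,\Big|\,\F_\sigma\Big].
\end{equation}
Finally, we recall Kobylanski's monotone stability theorem \cite[Proposition 2.4]{Ko}; see \cite[Proposition 3.1]{LF} for the version with a random bound.

\begin{lem}\label{lem:mon}
For each $n$, let $(Y^n,Z^n)$ solve BSDE$(\xi^n,g^n)$, with $Z^n\in\M^2$ and $|Y^n|\le K$ for a constant $K$. Suppose that $(Y^n)$ is monotone in $n$, and that $\as$, $g^n\to g$ locally uniformly in $(y,z)$. Suppose also that $|g^n(t,y,z)|\le F_t+K|z|^2$ for $|y|\le K$, where $F\ge0$ and $\int_0^TF_t{\rm d}t$ is bounded. Then $Z^n$ converges in $\M^2$ to some $Z$, and $(\lim_nY^n,Z)$ solves BSDE$(\lim_n\xi^n,g)$.
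\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Proposition \ref{pro:phi}(ii), $M_t:=\E[\varphi(\Theta_T,e^{\beta T}\eta)|\F_t]$ is a well-defined continuous martingale.

Let $(Y,Z)$ be any solution with $Y\in\Ss$. By (S1), $U_s:=e^{\beta s}|Y_s|+\int_0^se^{\beta r}f_r{\rm d}r$ is a subsolution, and $U_T\le e^{\beta T}\eta$. For $t>0$, Proposition \ref{pro:est} on $[t,T]$ with $\vartheta=a+\Theta_t$ gives \eqref{main}. For $t=0$, use $\varphi(a,\cdot)\le\varphi(a+\Theta_t,\cdot)$ and let $t\downarrow0$. In particular $|Y|\le M$, so $Y$ is of class (D). The assertion on $Z$ follows from \eqref{energy}.

To construct a solution, we use the localization method of \cite{BH06}. Let $\xi^{n,m}:=(\xi\wedge n)\vee(-m)$ and $g^{n,m}:=(g\wedge n)\vee(-m)$. These data are bounded. By \cite{LSM}, BSDE$(\xi^{n,m},g^{n,m})$ has a minimal square-integrable solution $(Y^{n,m},Z^{n,m})$. The process $Y^{n,m}$ is bounded, and by comparison of minimal solutions it is nondecreasing in $n$ and nonincreasing in $m$. Since $g^{n,m}$ satisfies (H1) with the same parameters as $g$, the first part of the proof gives
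\begin{equation}\label{approx}
|Y_t^{n,m}|\le\varphi(\Theta_t,e^{\beta t}|Y^{n,m}_t|)\le M_t .
\end{equation}
For $k>M_0$, let $\sigma_k:=\inf\{t:M_t+\int_0^tf_s{\rm d}s\ge k\}\wedge T$. Apply Lemma \ref{lem:mon} to the solutions stopped at $\sigma_k$, whose generators are $\one_{t\le\sigma_k}g^{n,m}$, first as $n\to\infty$ and then as $m\to\infty$. This shows that $Y:=\inf_m\sup_nY^{n,m}$ satisfies the equation on each $[0,\sigma_k]$, with integrands that are consistent in $k$. Almost surely $\sigma_k=T$ for large $k$, so we obtain a solution $(Y,Z)$ of BSDE$(\xi,g)$.

By \eqref{approx}, $\varphi(\Theta_{t_0},\sup_{[t_0,T]}|Y|)\le\sup_tM_t$ for $t_0>0$. Doob's weak inequality gives $\E[(\sup_tM_t)^{1/2}]<\infty$. Hence $Y\in\Ss$ by Proposition \ref{pro:phi}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
\emph{Step 1: extremal terminal values.} Fix $t\in(0,T)$, and let $B^1$ be the first coordinate of $B$. By Lemma \ref{lem:w}, the equation
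\[
{\rm d}S_s=q_s\dd B^1_s-\tfrac12q_s^2\dd s,\qquad q_s:=\big(\Theta_s'\,u(S_s)/\Theta_s\big)^{1/2},\qquad S_t=1,
\]
has Lipschitz coefficients on $[t,T]$. Its solution is independent of $\F_t$, and $L:=e^{S-1}$ is the stochastic exponential of $\int_t^\cdot q\dd B^1$. Let $\tau_n$ be the first time $|S|$ reaches $n$, capped at $T$. Under $\Q_n:=L_{\tau_n}\cdot\PP$ and up to $\tau_n$, we have ${\rm d}S_s=q_s{\rm d}W_s+\frac12q_s^2{\rm d}s$ with $W$ a Brownian motion. These coefficients grow at most linearly in $S$, so each $\Q_n$-moment of $\sup_{[t,\tau_n]}|S|$ is bounded uniformly in $n$. Thus $\Q_n(\tau_n<T)\to0$. It follows that $\Q:=L_T\cdot\PP$ is a probability, under which $\sup_{[t,T]}|S|$ has all moments.

It\^o's formula and the equality case of \eqref{young} now give
\[
\E^\Q\Big[\Theta_T^{-b}w(S_T)-\int_t^Tc_sq_s^p\dd s\Big]=\Theta_t^{-b}w(1).
\]
Put $\zeta_t:=\Theta_T^{-b}(w+w')(S_T)\ge0$. By \eqref{param},
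\begin{equation}\label{xt}
x_t:=\E^\Q\Big[\zeta_t-\int_t^Tc_sq_s^p\dd s\Big]=\Theta_t^{-b}w(1)+e^{-1}\,\E[\varphi(\Theta_T,\zeta_t)]<\infty .
\end{equation}
In particular, $x_t\to\infty$ as $t\downarrow0$. For each $\eps>0$ there is $C_\eps$ with $\Psi(e^{-\beta T}x)\le C_\eps+\eps\varphi(\Theta_T,x)$ for all $x\ge0$. Hence \eqref{xt} implies
\[
\E[\Psi(e^{-\beta T}\zeta_t)]=o(x_t)\qquad\text{as }t\downarrow0 .
\]

\emph{Step 2: the terminal condition.} For $n\ge1$, choose $t_n\in(0,T)$ such that $x_{t_n}\ge4^n$ and $\E[\Psi(e^{-\beta T}\zeta_{t_n})]\le4^{-n}x_{t_n}$. Then choose $A_n\in\F_{t_n}$ with $\PP(A_n)=2^n/x_{t_n}\le2^{-n}$. Almost surely only finitely many $A_n$ occur, so we may define
\[
\xi:=e^{-\beta T}\max_{n\ge1}\,\one_{A_n}\zeta_{t_n}.
\]
Since $\zeta_{t_n}$ is independent of $A_n$, we have $\E[\Psi(\xi)]\le\Psi(0)+\sum_n2^{-n}<\infty$.

\emph{Step 3: there is no solution.} Suppose that $(Y,Z)$ is a solution as in the statement. As $g\ge0$, $Y$ is a local supermartingale. Since $\xi\ge0$, the assumption on $Y^-$ gives $Y_t\ge0$ for $t>0$, and then for $t=0$ by continuity. So $U_t:=e^{\beta t}Y_t$ and $V_t:=e^{\beta t}Z_t$ satisfy
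\[
{\rm d}U_t=-\gamma_t|V_t|^\alpha{\rm d}t+V_t\cdot{\rm d}B_t ,
\]
and $U$ is a nonnegative supermartingale. Let $q$ and $\Q$ be those of Step 1 for $t=t_n$. By \eqref{fenchel}, the drift of $U$ under $\Q$ is at most $c_sq_s^p$ on $[t_n,T]$. Localization and Fatou's lemma give
\[
U_{t_n}\ge\E^\Q\Big[U_T-\int_{t_n}^Tc_sq_s^p\dd s\,\Big|\,\F_{t_n}\Big].
\]
On $A_n$ we have $U_T\ge\zeta_{t_n}$, and so $U_{t_n}\ge x_{t_n}$, because $S$ is independent of $\F_{t_n}$. Hence $U_0\ge\E[U_{t_n}]\ge2^n$ for every $n$, which is impossible.
\end{proof}

\section{Uniqueness and comparison theorem of the solutions}

The following condition is the extended convexity or concavity (H2') of \cite{FH}. Its parameters need not be related to those of (H1).
\begin{itemize}
\item[(H2)] There are $K>0$ and a progressively measurable $\bar f\ge0$ with $\int_0^T\bar f_t{\rm d}t\in\LL$, such that one of the two inequalities
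\begin{align}
\one_{y_1>\theta y_2}\,\frac{g(t,y_1,z_1)-\theta g(t,y_2,z_2)}{1-\theta}&\le\bar f_t+K\big(|y_2|+|\delta_\theta y|+|\delta_\theta z|^\alpha\big),\label{cvx}\\
-\one_{y_1<\theta y_2}\,\frac{g(t,y_1,z_1)-\theta g(t,y_2,z_2)}{1-\theta}&\le\bar f_t+K\big(|y_2|+|\delta_\theta y|+|\delta_\theta z|^\alpha\big)\label{ccv}
\end{align}
holds $\as$ for all $(y_i,z_i)$ and $\theta\in(0,1)$. Here $\delta_\theta y:=\frac{y_1-\theta y_2}{1-\theta}$ and $\delta_\theta z:=\frac{z_1-\theta z_2}{1-\theta}$.
\end{itemize}
It holds, for instance, if $g$ is convex or concave in $(y,z)$ and satisfies \eqref{growth} with $\int_0^Tf_t{\rm d}t\in\LL$. Other examples are given in \cite[Proposition 5.1]{FH}.

\begin{thm}\label{thm:un}
Let $g$ satisfy {\rm(H1)} and {\rm(H2)}, and let $\E[\psi(\eta)]<\infty$. Then BSDE$(\xi,g)$ has exactly one solution with $Y\in\Ss$.
\end{thm}

Since $Y$ determines $Z$, this follows from Theorem \ref{thm:ex} and the next comparison theorem.

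\begin{thm}\label{thm:comp}
Let $(Y,Z)$ and $(Y',Z')$ solve BSDE$(\xi,g)$ and BSDE$(\xi',g')$, with $Y,Y'\in\Ss$. Suppose that $g$ satisfies {\rm(H2)} and that
\begin{equation}\label{order}
\xi\le\xi'\quad\text{a.s.},\qquad g(t,Y'_t,Z'_t)\le g'(t,Y'_t,Z'_t)\quad\as
\end{equation}
Then almost surely $Y_t\le Y'_t$ for all $t\in[0,T]$.
\end{thm}

\begin{proof}
In this proof, $\Theta$ and the notion of subsolution refer to the parameters $\beta=\gamma=K$. Following \cite{BH08}, for $\theta\in(0,1)$ we set
\[
(P,R):=\frac{(Y,Z)-\theta(Y',Z')}{1-\theta}\ \text{ under \eqref{cvx}},\qquad
(P,R):=\frac{\theta(Y,Z)-(Y',Z')}{1-\theta}\ \text{ under \eqref{ccv}}.
\]
Write ${\rm d}P_s=-G_s{\rm d}s+R_s\cdot{\rm d}B_s$. We use \eqref{order}, and then (H2) with $y_1=Y_s$ in the first case and $y_1=Y_s'$ in the second. In both cases,
\[
\one_{P>0}\,G\le F+K|P|+K|R|^\alpha,\qquad F:=\bar f+K(|Y|+|Y'|).
\]
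Fix $t_0\in(0,T)$. By (S1), $U_s:=e^{Ks}P_s^++\int_{t_0}^se^{Kr}F_r{\rm d}r$ is a subsolution on $[t_0,T]$, and its supremum belongs to $\LL$. The variable
\[
\Xi:=e^{KT}\Big(\sup_{[t_0,T]}|Y|+\int_{t_0}^TF_s\dd s\Big)\in\LL
\]
does not depend on $\theta$. By Proposition \ref{pro:phi}(ii), there is $\vartheta>0$ with $\E[\varphi(2\vartheta,\Xi)]<\infty$. Choose $t_0<t_1<\dots<t_m=T$ with $\Theta_{t_i}-\Theta_{t_{i-1}}\le\vartheta$.

Suppose that $Y_{t_i}\le Y'_{t_i}$, which is true for $i=m$. Then $P_{t_i}\le|Y_{t_i}|$, so $U_{t_i}\le\Xi$. Proposition \ref{pro:est} gives
\[
P_t^+\le\varphi(\vartheta,U_t)\le\E[\varphi(2\vartheta,\Xi)|\F_t],\qquad t\in[t_{i-1},t_i].
\]
Multiplying by $1-\theta$ and letting $\theta\uparrow1$, we get $Y\le Y'$ on $[t_{i-1},t_i]$. By backward induction, $Y\le Y'$ on $[t_0,T]$. Since $t_0$ is arbitrary and the paths are continuous, the theorem follows.
\end{proof}

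\section{A comparison theorem without convexity}

We now replace (H2) with monotonicity in $y$ and the local Lipschitz condition that corresponds to the growth $|z|^\alpha$.
\begin{itemize}
\item[(H3)] There is $K>0$ such that $\as$, for all $y>y'$ and all $z,z'$,
\begin{gather*}
g(t,y,z)-g(t,y',z)\le K(y-y'),\\
|g(t,y,z)-g(t,y,z')|\le K(1+|z|+|z'|)^{\alpha-1}|z-z'|.
\end{gather*}
\end{itemize}
We say that a random variable $X\ge0$ satisfies condition \eqref{T} if
\begin{equation}\label{T}
\int_1^\infty\frac{-\ln\PP(X>x)}{x^{1+\rho}}\dd x=\infty,\tag{T}
\end{equation}
with $-\ln0:=\infty$. This is an analogue of T\"acklind's uniqueness condition for the heat equation \cite{Ta}.

\begin{thm}\label{thm:comp2}
Let $(Y,Z)$ and $(Y',Z')$ solve BSDE$(\xi,g)$ and BSDE$(\xi',g')$, with $Y,Y'\in\Ss$. Suppose that $g$ and $g'$ satisfy \eqref{growth}, that $g$ satisfies {\rm(H3)}, and that
\[
\bar\eta:=|\xi|\vee|\xi'|+\int_0^Tf_t\dd t
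\]
belongs to $\LL$ and satisfies \eqref{T}. If \eqref{order} holds, then almost surely $Y_t\le Y_t'$ for all $t\in[0,T]$.
\end{thm}

Together with Theorem \ref{thm:ex}, this gives the following result.

\begin{thm}\label{thm:un2}
Let $g$ satisfy {\rm(H1)} and {\rm(H3)}. If $\E[\psi(\eta)]<\infty$ and $\eta$ satisfies \eqref{T}, then BSDE$(\xi,g)$ has exactly one solution with $Y\in\Ss$.
\end{thm}

\begin{rmk}\label{rmk:h}
By Markov's inequality, $\eta$ satisfies \eqref{T} whenever $\E[e^{h(\eta)}]<\infty$ for a nondecreasing $h$ with $\int_1^\infty h(x)x^{-1-\rho}{\rm d}x=\infty$. Since $\rho>2/p$, both conditions on $\eta$ in Theorem \ref{thm:un2} hold if $\exp(\eps\eta^\rho)$, or merely $\exp(\eps\eta^\rho/\ln(e+\eta))$, is integrable for some $\eps>0$.
\end{rmk}

We first show that \eqref{T} passes from the data to the solutions.

\begin{lem}\label{lem:tail}
Under the assumptions of Theorem \ref{thm:comp2}, let $t_0\in(0,T)$ and
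\[
X_t:=\sup_{s\in[t_0,t]}(|Y_s|+|Y_s'|)+\int_{t_0}^tf_s\dd s,\qquad t\in[t_0,T].
\]
Then $X_T$ satisfies \eqref{T}.
\end{lem}

\begin{proof}
The process $U_t:=e^{\beta t}|Y_t|+\int_0^te^{\beta s}f_s{\rm d}s$ is a subsolution, and $U^*:=\sup_{[t_0,T]}U\in\LL$. Choose $\vartheta>0$ such that $\varphi(2\vartheta,U^*)$ is square integrable, and then $t_0<\dots<t_m=T$ with $\Theta_{t_i}-\Theta_{t_{i-1}}\le\vartheta$. For $x\ge0$, (S2) and Proposition \ref{pro:est} give
\[
(U_t-x)^+\le\E\big[\varphi(2\vartheta,U^*)\one_{U_{t_i}>x}\,\big|\,\F_t\big],\qquad t\in[t_{i-1},t_i].
\]
By the Doob and Cauchy--Schwarz inequalities,
\[
\PP\Big(\sup_{[t_{i-1},t_i]}U>x+1\Big)\le C\,\PP(U_{t_i}>x)^{1/2}.
\]
Iterating from $i=m$ down to $i=1$ yields $\PP(U^*>x+m)\le C\,\PP(U_T>x)^{2^{-m}}$. The same holds for the process $U'$ built from $Y'$, and we may take the same $m$. Since $X_T\le3(U^*\vee U'^*)$ and $U_T\vee U_T'\le e^{\beta T}\bar\eta$,
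\[
\PP\big(X_T>3(e^{\beta T}x+m)\big)\le C\,\PP(\bar\eta>x)^{2^{-m}},\qquad x\ge0 .
\]
Taking logarithms and making an affine change of variable proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp2}]
Suppose that the conclusion fails. By continuity, there are $t_0\in(0,T)$ and an integer $k_0\ge1$ such that, with $X$ as in Lemma \ref{lem:tail}, the event
\[
\{Y_{t_0}-Y'_{t_0}\ge2^{-k_0},\ X_{t_0}\le2^{k_0}\}\in\F_{t_0}
\]
has positive probability. We replace $\PP$ with its conditional law given this event. The equations on $[t_0,T]$ are unaffected, and $X_T$ still satisfies \eqref{T}. We shall prove that
\begin{equation}\label{goal}
\sum_{k>k_0}2^{-k\rho}h_k<\infty,\qquad h_k:=-\ln\PP(X_T\ge2^k).
\end{equation}
This contradicts \eqref{T}, because $-\ln\PP(X_T>x)\le h_k$ for $x<2^k$.

Set $\tau_{k_0}:=t_0$ and, for $k>k_0$,
\[
\tau_k:=\inf\{t\ge t_0:X_t\ge2^k\}\wedge T,\qquad\Delta_k:=\tau_k-\tau_{k-1}.
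\]
Then $X\le2^k$ on $[t_0,\tau_k]$. Put $\Gamma:=|Z|^2+|Z'|^2$. Below, $C$ does not depend on $k$.

\emph{Step 1: two changes of measure.} We linearize as for bounded solutions, setting
\[
q_s:=\frac{g(s,Y'_s,Z_s)-g(s,Y'_s,Z'_s)}{|Z_s-Z'_s|^2}\,(Z_s-Z'_s)\,\one_{Z_s\ne Z_s'} .
\]
By (H3), $|q|^2\le C(1+\Gamma^{\alpha-1})$. Let $L$ be the stochastic exponential of $\int_{t_0}^\cdot q\cdot{\rm d}B$, and let $W:=B-\int_{t_0}^\cdot q_s{\rm d}s$. By \eqref{energy}, the integral $\int_{t_0}^{\cdot\wedge\tau_k}q\cdot{\rm d}B$ is a BMO martingale. The exponential of a continuous BMO martingale is a uniformly integrable martingale \cite[Theorem 2.3]{Ka}. So $\Q_k:=L_{\tau_k}\cdot\PP$ is a probability, under which $W$ is a Brownian motion on $[t_0,\tau_k]$.

Let $D_t:=2^{k_0}e^{Kt}(Y_t-Y'_t)$ and $V_t:=2^{k_0}e^{Kt}\one_{D_t>0}(Z_t-Z'_t)$. Then $D_{t_0}\ge1$. Tanaka's formula, (H3) and \eqref{order} give ${\rm d}D_t^+\ge V_t\cdot{\rm d}W_t$. Let $N$ be the process $1+\int_{t_0}^\cdot V\cdot{\rm d}W$, stopped when it first hits $0$. Then $0\le N\le D^+$, so $N_{\cdot\wedge\tau_k}$ is a bounded $\Q_k$-martingale. As $D_T^+=0$,
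\begin{equation}\label{Nk}
0\le N_{\tau_k}\le C\,2^k\,\one_{\tau_k<T}.
\end{equation}
Define probabilities by Doob's transform, $\tilde\Q_k:=N_{\tau_k}L_{\tau_k}\cdot\PP$, and let $\tilde\E_k$ be the corresponding expectations. Since $NL$ stopped at $\tau_k$ is a $\PP$-martingale, $\tilde\Q_k=\tilde\Q_j$ on $\F_{\tau_j}$ for $j\le k$. In particular, the numbers $d_k:=\tilde\E_k[\Delta_k]$ satisfy
\begin{equation}\label{time}
\sum_{k>k_0}d_k\le T .
\end{equation}
For a progressively measurable $\lambda$ with square-integrable paths, write
\[
F_k(\lambda):=\Big(\int_{t_0}^{\tau_k}\lambda_s\cdot{\rm d}W_s-\frac12\int_{t_0}^{\tau_k}|\lambda_s|^2{\rm d}s\Big)^+ .
\]
A stochastic exponential has expectation at most $1$, so $\E^{\Q_k}[e^{F_k(\lambda)}]\le2$. Jensen's inequality and \eqref{Nk} give, uniformly in $\lambda$,
\begin{equation}\label{Fk}
\tilde\E_k[F_k(\lambda)]\le\ln\tilde\E_k[e^{F_k(\lambda)}]\le Ck .
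\end{equation}

\emph{Step 2: the entropy needed to reach the level $2^k$.} By \eqref{Nk},
\[
\tilde\E_k[\exp(-\ln^+L_{\tau_k})]\le\tilde\E_k[1/L_{\tau_k}]=\E[N_{\tau_k}]\le C\,2^ke^{-h_k}.
\]
Moreover, $\ln^+L_{\tau_k}\le F_k(q)+\int_{t_0}^{\tau_k}|q_s|^2{\rm d}s$. Jensen's inequality and \eqref{Fk} therefore give
\begin{equation}\label{lower}
h_k\le Ck+\tilde\E_k\int_{t_0}^{\tau_k}|q_s|^2\dd s .
\end{equation}

\emph{Step 3: the entropy produced between two levels.} Let $n:=2^k$ and
\[
J_k:=\int_{\tau_{k-1}}^{\tau_k}\Gamma_s\dd s,\qquad\lambda:=-2(YZ+Y'Z')\one_{(\tau_{k-1},\tau_k]} .
\]
Then $|\lambda|^2\le4n^2\Gamma$ and $|\lambda\cdot q|\le Cn(1+\Gamma^{\alpha/2})$. We add the inequalities \eqref{ito} for $Y$ and $Y'$, substitute ${\rm d}B={\rm d}W+q\dd s$, and use Young's inequality:
\begin{align*}
J_k&\le Cn^2+Cn\int_{\tau_{k-1}}^{\tau_k}\Gamma_s^{\alpha/2}{\rm d}s+\int_{t_0}^{\tau_k}\lambda_s\cdot{\rm d}W_s\\
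&\le Cn^2+Cn^{\frac2{2-\alpha}}\Delta_k+\frac14J_k+\int_{t_0}^{\tau_k}\lambda_s\cdot{\rm d}W_s .
\end{align*}
With $F:=F_k(\lambda/(8n^2))$, the last integral is at most
\[
8n^2F+\frac1{16n^2}\int_{t_0}^{\tau_k}|\lambda_s|^2{\rm d}s\le8n^2F+\frac14J_k .
\]
Hence $J_k\le Cn^{2/(2-\alpha)}\Delta_k+Cn^2(1+F)$. By H\"older's inequality and the subadditivity of $x\mapsto x^{\alpha-1}$,
\[
\int_{\tau_{k-1}}^{\tau_k}|q_s|^2{\rm d}s\le C\Delta_k+C\Delta_k^{2-\alpha}J_k^{\alpha-1}\le Cn^\rho\Delta_k+Cn^{2(\alpha-1)}(1+F).
\]
In view of \eqref{Fk},
\begin{equation}\label{upper}
\tilde\E_k\int_{\tau_{k-1}}^{\tau_k}|q_s|^2\dd s\le C\big(2^{k\rho}d_k+k\,2^{2(\alpha-1)k}\big).
\end{equation}

\emph{Step 4: summation.} From \eqref{lower}, \eqref{upper} and the consistency of the measures $\tilde\Q_k$,
\[
h_k\le C\sum_{k_0<j\le k}\big(2^{j\rho}d_j+j\,2^{2(\alpha-1)j}\big).
\]
Multiplying by $2^{-k\rho}$ and exchanging the sums gives
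\[
\sum_{k>k_0}2^{-k\rho}h_k\le C\sum_{j>k_0}\big(d_j+j\,2^{-(\rho-2(\alpha-1))j}\big).
\]
The right-hand side is finite by \eqref{time} and because $\rho>2(\alpha-1)$. This proves \eqref{goal}.
\end{proof}

\section{A counterexample to uniqueness}

The generator in this section is deterministic, of class $C^1$ and independent of $y$. It satisfies (H3), and (H1) with $f=0$, $\beta=0$ and $\gamma=1$.

\begin{thm}\label{thm:non}
Let $g(z):=z_1|z_1|^{\alpha-1}$, where $z_1$ is the first coordinate of $z$. Let $h:\R_+\to\R_+$ be nondecreasing, with
\[
\int_1^\infty h(x)\,x^{-1-\rho}\dd x<\infty .
\]
Then there is $\xi$ such that BSDE$(\xi,g)$ has infinitely many solutions $(Y,Z)\in\Ss\times\M^2$ satisfying $\E[\exp(h(\sup_{t\in[0,T]}|Y_t|))]<\infty$.
\end{thm}

\begin{rmk}
(i) Let $h\ge0$ be nondecreasing with $\psi\le Ce^h$. By Theorems \ref{thm:un2} and \ref{thm:non} and Remark \ref{rmk:h}, the condition $\E[e^{h(\eta)}]<\infty$ guarantees uniqueness in $\Ss$ for all generators satisfying (H1) and (H3) if and only if $\int_1^\infty h(x)x^{-1-\rho}{\rm d}x=\infty$.

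(ii) Take $h(x)=x^r$ with $2/\alpha^*<r<\rho$. All these solutions then have sub-exponential moments of every order, so they lie in the uniqueness class of \cite[Theorem 4.1]{FH}.

(iii) If $\alpha>4/3$, then $\rho>1$ and we may take $r>1$. The solutions then have exponential moments of every order, while $|g(z)|\le1+|z|^2$ and $|g(z)-g(z')|\le2(1+|z|+|z'|)|z-z'|$. So the local Lipschitz condition, which gives uniqueness of bounded solutions of quadratic BSDEs, does not give uniqueness in the class of \cite{BH08}.
\end{rmk}

We shall build one solution along which the Girsanov density of the linearized equation is a strict local martingale, and then use the lost mass to produce other solutions. A link between strict local martingales and multiple solutions of BSDEs appears, in a different setting, in \cite{Xi}.

\begin{proof}[Proof of Theorem \ref{thm:non}]
Working in the filtration of $B^1$, we may assume that $d=1$. After adding $x^r$ to $h$, we may also assume that $h(x)\ge x^r$ for some $r\in(2/p,\rho)$. The asserted moment then implies $Y\in\Ss$, and $Z\in\M^2$ by \eqref{energy}. Put
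\[
\lambda:=\frac{\alpha-1}{\rho+1},\qquad\sigma(x):=(\lambda x)^{\frac1{2-\alpha}}\quad(x\ge0),\qquad\kappa:=\frac12\rho(\alpha-1)\lambda^{\rho+1}.
\]

\emph{Step 1: a sequence of amplitudes.} Let $m_k:=\lceil h(3\cdot2^{k+1})\rceil$. The assumption on $h$ gives $\sum_km_k2^{-k\rho}<\infty$. Fix $k_0\ge0$ with $\sum_{k\ge k_0}2m_k2^{-k\rho}\le\kappa T/2$. Let $a_1\le a_2\le\cdots$ be the sequence in which each $2^k$, $k\ge k_0$, appears exactly $2m_k$ times. If $a_j=2^k$ with $k>k_0$, then $j>2m_{k-1}\ge2h(3a_j)$. Therefore
\begin{equation}\label{aj}
a_{2i-1}=a_{2i},\qquad\sum_{j\ge1}a_j^{-\rho}\le\frac{\kappa T}2,\qquad h(3a_j)\le h(3a_1)+\frac j2 .
\end{equation}

\emph{Step 2: a first solution.} Set $\tau_0:=0$. Given $\tau_{j-1}$, let $R^j$ solve
\[
{\rm d}R^j_t=\sigma(R^j_t)\dd B_t-\sigma(R^j_t)^\alpha\dd t,\qquad R^j_{\tau_{j-1}}=a_j,
\]
up to the time $\tau_j:=\inf\{t\ge\tau_{j-1}:R^j_t=2a_j\}\wedge T$. The coefficients are Lipschitz on $[0,2a_j]$ and vanish at $0$, so $R^j$ is well defined and stays positive. It is a supermartingale, and so it reaches $2a_j$ with conditional probability at most $1/2$. Hence $\PP(\tau_j<T)\le2^{-j}$. The index $\nu:=\min\{j:\tau_j=T\}$ is thus finite a.s., and $\E[e^{\nu/2}]<\infty$.

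Define
\[
Z_t:=(-1)^{j-1}\sigma(R^j_t)\ \text{ on }(\tau_{j-1},\tau_j],\qquad
Y_t:=\int_0^tZ_s\dd B_s-\int_0^tg(Z_s)\dd s,\qquad\xi:=Y_T .
\]
Then $(Y,Z)$ solves BSDE$(\xi,g)$. Since $g$ is odd, ${\rm d}Y=(-1)^{j-1}{\rm d}R^j$ on $(\tau_{j-1},\tau_j]$. On this interval we therefore have $Y=R^j-a_j$ if $j$ is odd, and $Y=2a_j-R^j$ if $j$ is even. It follows that $1+\sup_t|Y_t|\le3a_\nu$, and \eqref{aj} gives
\begin{equation}\label{mom}
\E\big[\exp\big(h(1+\sup\nolimits_t|Y_t|)\big)\big]<\infty .
\end{equation}

\emph{Step 3: explosion after linearization.} The process $q:=g'(Z)=\alpha|Z|^{\alpha-1}$ is bounded on $[0,\tau_j]$. Let $\Q_j$ be the probability whose density is the stochastic exponential of $\int_0^\cdot q\dd B$ at $\tau_j$, and let $W:=B-\int_0^\cdot q_s{\rm d}s$. For $i\le j$,
\[
{\rm d}R^i=\sigma(R^i)\dd W+(\alpha-1)\sigma(R^i)^\alpha\dd t\qquad\text{on }[\tau_{i-1},\tau_i].
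\]
Since $\sigma(x)^\alpha=(\lambda x)^{\rho+1}$ and $\sigma(x)^2=(\lambda x)^{\rho+2}$, the drift of $(R^i)^{-\rho}$ under $\Q_j$ is the constant
\[
\tfrac12\rho(\rho+1)\lambda^{\rho+2}-\rho(\alpha-1)\lambda^{\rho+1}=-\kappa .
\]
So $(R^i_t)^{-\rho}+\kappa(t-\tau_{i-1})$ is a nonnegative local martingale on this interval, and $\kappa\,\E^{\Q_j}[\tau_i-\tau_{i-1}]\le a_i^{-\rho}$. By \eqref{aj}, $\E^{\Q_j}[\tau_j]\le T/2$. Consequently
\begin{equation}\label{expl}
\Q_j(\tau_j<T)\ge\tfrac12\qquad\text{for all }j .
\end{equation}

\emph{Step 4: other solutions.} Fix $\eps\in(0,1)$, and let $G^j(t,v):=\one_{t\le\tau_j}\big(g(Z_t+v)-g(Z_t)\big)$. Since $|g'(z+v)-g'(z)|\le\alpha|v|^{\alpha-1}$, we have
\begin{equation}\label{taylor}
|G^j(t,v)-q_tv|\le|v|^\alpha,\qquad t\le\tau_j .
\end{equation}
As $Z$ is bounded on $[0,\tau_j]$, the generator $G^j$ satisfies (H1) and (H3), with a constant $f$ and with parameters depending on $j$. Let $(D^j,V^j)$ be the solution of BSDE$(\eps\one_{\tau_j<T},G^j)$ given by Theorem \ref{thm:un2}.

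Constants solve the equation with generator $G^j$. Hence $0\le D^j\le\eps$ by Theorem \ref{thm:comp2}, and $V^j\in\M^2$ by \eqref{energy}. After $\tau_j$, the process $D^j$ is a bounded martingale with an $\F_{\tau_j}$-measurable terminal value, so $D^j_{\tau_j}=\eps\one_{\tau_j<T}$. The stopped process $D^{j+1}_{\cdot\wedge\tau_j}$ solves the equation with generator $G^j$. Its terminal value is at most $\eps\one_{\tau_j<T}$, because $\tau_j=T$ implies $\tau_{j+1}=T$. By Theorem \ref{thm:comp2} again, $D^{j+1}\le D^j$ on $[0,\tau_j]$.

For each $i$, apply Lemma \ref{lem:mon} to the sequence $(D^j_{\cdot\wedge\tau_i})_{j\ge i}$. Since $\nu<\infty$, we obtain a pair $(D,V)$ on $[0,T]$ such that $D_0=\lim_jD_0^j$, $0\le D\le\eps$, $D_T=0$ and
\[
{\rm d}D_t=-\big(g(Z_t+V_t)-g(Z_t)\big){\rm d}t+V_t\dd B_t .
\]
Thus $(Y+D,Z+V)$ solves BSDE$(\xi,g)$, and it has the required moment by \eqref{mom}.

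It remains to bound $D_0$ from below. From now on, $C$ depends only on $(\alpha,T)$. By \eqref{taylor}, on $[0,\tau_j]$ we have ${\rm d}D^j_t=e^j_t{\rm d}t+V^j_t{\rm d}W_t$ with $|e^j|\le|V^j|^\alpha$. Apply It\^o's formula to $(D^j)^2$ under $\Q_j$, localize, and use $2\eps|v|^\alpha\le\frac12v^2+C\eps^{2/(2-\alpha)}$. This gives
\[
\E^{\Q_j}\int_0^{\tau_j}|V^j_t|^2\dd t\le C\eps^2 .
\]
By \eqref{expl} and H\"older's inequality,
\[
D_0^j\ge\eps\,\Q_j(\tau_j<T)-\E^{\Q_j}\int_0^{\tau_j}|V^j_t|^\alpha\dd t\ge\frac\eps2-C\eps^\alpha .
\]
Since $\alpha>1$, it follows that $\eps/4\le D_0\le\eps$ for all small $\eps$. The choices $\eps=5^{-n}$, with $n$ large, give solutions with pairwise distinct initial values.
\end{proof}

\end{document}
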